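\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\stabirr}{stab.irr}
\DeclareMathOperator{\unirr}{uni.irr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\prim}{\mathrm{prim}}

\begin{document}

\title{On stable irrationality of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastianelli proved that the degree of irrationality of a smooth surface of degree at least $5$ in $\PP^3$ is unchanged by products with projective spaces. We extend this to smooth hypersurfaces $X\subset\PP^{n+1}$ of large degree $d$, and to products with arbitrary varieties $T$. We show that $\irr(X\times T)<\irr(X)$ can occur only if $X$ contains a subvariety of dimension greater than $n/2$ and geometric genus zero which carries primitive cohomology of coniveau two. In particular, it never occurs for threefolds of degree $d\geq 7$. We also extend Bastianelli's criterion on covers, and we find a divisibility constraint, modulo $d-1$, on the degree of a cover that lowers the degree of irrationality.
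\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$. Its \emph{degree of irrationality} $\irr(X)$ is the smallest degree of a generically finite rational map onto $\PP^n$. Following \cite{B}, we let $\stabirr(X)$ be the minimum of $\irr(X\times\PP^m)$ over $m\geq0$, and $\unirr(X)$ the minimum of $\irr(Y)$ over the $n$-dimensional varieties $Y$ dominating $X$. One has $\unirr(X)\leq\stabirr(X)\leq\irr(X)$, and for surfaces in $\PP^3$ these invariants are compared in \cite[Theorem 1.2]{B}.

\begin{theorem}[Bastianelli]\label{theorem Surfaces}
For a smooth surface $S\subset\PP^3$ of degree $d\geq5$, one has $\stabirr(S)=\irr(S)$. Moreover, $\unirr(S)$ equals $d-2$ or $d-1$, according to whether or not there is a rational curve on $S$.
\end{theorem}

A \emph{very general} hypersurface $X\subset\PP^{n+1}$ of degree $d\geq 2n+1$ has $\irr(X)=d-1$ by \cite{BDELU}, and Yang \cite{Y} proved that $\stabirr(X)=\unirr(X)=d-1$ when $d\geq2n+2$. Yang bounds $\stabirr(X)$ through $\unirr(X)$, using the absence of subvarieties of small covering gonality. This cannot work once $X$ contains a rational curve, since then $\unirr(X)\leq d-2$. We refer to \cite{CM} for a survey of the subject.

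Here we deal with hypersurfaces which need not be general. We assume that
\begin{equation}\label{equation Degree}
d\geq 2n+1\qquad\text{and}\qquad d-1\nmid r(r-1)\ \text{ for }2\leq r\leq n-1.
\end{equation}
The second condition follows from the first when $n\leq4$, when $d>n^2-3n+3$, and when $d-1$ is a prime power. Let $N^c(X)$ be the largest rational Hodge substructure of $H^n_{\prim}(X,\mathbb Q)$ having no component of type $(p,q)$ with $p<c$. We consider the following two conditions.
\begin{itemize}
\item[(A)] $N^2(X)=0$.
\item[(B)] Every subvariety $Z\subset X$ with $n/2<\dim Z<n$ has positive geometric genus.
\end{itemize}

\begin{theorem}\label{theorem Main}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\geq2$, whose degree $d$ satisfies \eqref{equation Degree}.
\begin{itemize}
\item[(i)] If either \textup{(A)} or \textup{(B)} holds, then $\irr(X\times T)\geq\irr(X)$ for every variety $T$. In particular, $\stabirr(X)=\irr(X)$.
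\item[(ii)] If \textup{(B)} holds, then $\unirr(X)<d-1$ if and only if $X$ contains a rational curve.
\item[(iii)] If $N^1(X)=0$, or if $n=3$, then $\stabirr(X)=\irr(X)=d-1$.
\end{itemize}
\end{theorem}

For $n=2$ both (A) and (B) are empty conditions, so we recover Theorem \ref{theorem Surfaces}. For $n=3$, assertions (i) and (iii) apply to \emph{every} smooth threefold of degree $d\geq7$. For $n=4$, condition (A) says that $X$ lies outside the Noether--Lefschetz locus. Examples \ref{example Line} and \ref{example Two Spaces} show that the theorem covers special hypersurfaces of arbitrarily large dimension, including some with $\irr(X)<d-1$.

Our second result explains why covers can lower the degree of irrationality while products cannot. The \emph{index} $\ind(Y/X)$ of a dominant rational map $Y\dashrightarrow X$ is the greatest common divisor of the degrees of the closed points in the smooth locus of its generic fibre. It equals $1$ for a product, and it is the degree for a generically finite map.

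\begin{theorem}\label{theorem Index}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface with $n\geq 2$, $d\geq2n+1$ and $N^1(X)=0$. If a variety $Y$ of any dimension dominates $X$ and $\irr(Y)=d-e$ with $e\geq2$, then
$$d-1\ \text{ divides }\ e(e-1)\ind(Y/X).$$
\end{theorem}

We have not been able to remove the hypotheses from Theorem \ref{theorem Main}(i) for $n\geq4$, nor from Theorem \ref{theorem Main}(ii) for $n\geq3$. We know no counterexample to the unconditional statements. Theorem \ref{theorem Stabirr} describes what a counterexample to the first would have to contain.

As in \cite{LP,BCD,BDELU,Y}, we start from the fact that the fibres of a map of low degree lie on lines. For surfaces these lines form a two-dimensional family, classified in \cite{LP}. In general their family may have dimension larger than $n$, and no classification is available. We use instead an identity for the primitive part of the diagonal of $X$ (Proposition \ref{proposition Diagonal}), read modulo $(d-1)^2$. It is a form of the double point formula. Related counts of secant lines to surfaces in cubic fourfolds appear in \cite[\S7]{HT} and, modulo $2$, in \cite[Proposition 3.1]{S}. Section 2 develops these tools, and Section 3 contains the proofs and the examples.

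\section{Preliminaries}

\subsection*{Notation}
Varieties are complex and irreducible. Throughout, $X\subset\PP^{n+1}$ is a smooth hypersurface with $n\geq2$ and $d\geq2n+1$, and $h$ is the hyperplane class. For a morphism $u$ to $X$ we set $h_u:=u^*h$. We denote by $\GG$ the Grassmannian of lines in $\PP^{n+1}$, by $\mathcal S$ and $\mathcal Q$ its tautological bundles of ranks $2$ and $n$, and we put $\sigma_j:=c_j(\mathcal Q)$.

A subvariety $Z\subset X$ with resolution $\widetilde Z$ is called \emph{inert} if the pullback $H^n_{\prim}(X,\mathbb Q)\to H^n(\widetilde Z,\mathbb Q)$ vanishes. This is automatic when $\dim Z<n/2$. If $Z$ has codimension $c$ in $X$, the dual map is
\begin{equation}\label{equation Gysin}
H^{n-2c}(\widetilde Z,\mathbb Q)\longrightarrow H^n(X,\mathbb Q)\longrightarrow H^n_{\prim}(X,\mathbb Q),
\end{equation}
and its image lies in $N^c(X)$. In particular, if $N^1(X)=0$, all proper subvarieties are inert.

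\subsection{Maps of low degree and families of lines}\label{subsection Lines}

We use the following case of \cite[Theorem 2.5]{BCD}.

\begin{theorem}\label{theorem BCD}
Let $\Gamma\subset\PP^n\times X$ be an $n$-dimensional subvariety dominating both factors, of degree $k$ over $\PP^n$. Then $k\geq d-n$. If $k\leq2d-2n-3$, the general fibre of $\Gamma\to\PP^n$ consists of collinear points of $X$.
\end{theorem}

The same holds for an $N$-dimensional subvariety of $\PP^N\times X$ dominating both factors. Indeed, its part over a general $n$-plane is irreducible by Bertini's theorem, and it still dominates $X$.

In this subsection we fix a variety $Y$ of dimension $N$ and dominant maps
\begin{equation}\label{equation Setting}
Y\dashrightarrow X,\qquad \Phi\colon Y\dashrightarrow\PP^N,\qquad\text{with }\deg\Phi=d-e,\quad e\geq2.
\end{equation}
Let $\Gamma_0\subset\PP^N\times X$ be the image of $Y$. Its degree over $\PP^N$ divides $d-e$ and is at least $d-n>d/2$. Hence it equals $d-e$, and $e\leq n$. As $d-2\leq2d-2n-3$, its general fibre spans a line, so we get a map $\PP^N\dashrightarrow\GG$.

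Let $B$ be a smooth projective model of the image of this map, with a morphism to $\GG$. Then $B$ is unirational. Let $P\to B$ be the family of lines, $\mu\colon P\to\PP^{n+1}$ the evaluation map, and $\Gamma\subset P$ the image of $Y$. Since $X$ is not covered by lines, $\mu(P)$ strictly contains $X$. Thus $\mu$ is surjective, and we may write
$$\dim B=n+m,\qquad m\geq0.$$

\begin{lemma}\label{lemma Residual}
The variety $\Gamma$ has degree $d-e$ over $B$. It appears in $\mu^*X$ with multiplicity one, and it is the only component of $\mu^*X$ dominating $X$.
\end{lemma}
\begin{proof}
A component of $\mu^*X$ which does not dominate $B$ is a union of lines, so it does not dominate $X$. Pull the other components back to an open subset of $\PP^N$ which is flat over $B$. We obtain a divisor of relative degree $d$. By Theorem \ref{theorem BCD}, each of its components dominating $X$ has degree greater than $d/2$. So $\Gamma_0$ is the only such component, and it has multiplicity one.
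\end{proof}

The remaining components of $\mu^*X$ dominating $B$ will be called \emph{residual components}. Their images $Z\subsetneq X$ will be called \emph{residual loci}. On the line $\ell$ given by a general $b\in B$, they cut out the \emph{residual divisor}, of degree $e$.

Let $z_1,\dots,z_s$ be the distinct points of this divisor. Near $b$, each $z_j$ is a holomorphic submersion from $B$ to a residual locus, whose codimension in $X$ we denote by $c_j\geq1$. So $K_j:=\ker dz_j\subset T_bB$ has dimension $m+c_j$. For $m=0$, part (a) of the next lemma is the usual bound on focal points (cf.\ \cite{BDELU,Y}).

\begin{lemma}\label{lemma Kernels}
\textup{(a)} One has $c_1+\dots+c_s\leq n-m$.

\textup{(b)} If $J\subset\{1,\dots,s\}$ and $|J|\geq2$, then $\dim\sum_{j\in J}K_j\geq2m+\sum_{j\in J}c_j$.
\end{lemma}
\begin{proof}
The characteristic map $\phi\colon T_bB\otimes\OO_\ell\to N_{\ell/\PP^{n+1}}=\OO_\ell(1)^{\oplus n}$ is injective on global sections, and it is generically surjective because $\mu$ is dominant. At the point $z_j$ it kills $K_j$.

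Let $U\subset T_bB$ be a subspace containing $K_j$ for all $j\in J$. The kernel of $\phi$ on $U\otimes\OO_\ell$ has rank $m'\leq m$ and has no sections. Hence the image $\mathcal I$ of $U\otimes\OO_\ell$ has degree at least $m'$. The saturation of $\mathcal I$ has degree at most its rank, which is $\dim U-m'$. At $z_j$, the map from $\mathcal I$ to its saturation drops rank by at least $m+c_j-m'$. Therefore
$$\dim U\geq 2m'+\sum_{j\in J}(m-m'+c_j).$$
This gives (b). For (a), take $U=T_bB$, so that $m'=m$.
\end{proof}

\begin{lemma}\label{lemma Forms}
A residual locus $Z$ of positive dimension has geometric genus zero. If $m\geq1$ and $\dim Z\geq2$, then $\widetilde Z$ has no non-zero holomorphic forms of degree $\dim Z-1$ either.
\end{lemma}
\begin{proof}
Suppose that $\omega\neq0$ is a holomorphic form on $\widetilde Z$ of degree $p=\dim Z-\varepsilon>0$, where $0\leq\varepsilon\leq\min\{1,m\}$. Let $z_1,\dots,z_r$ be the branches of a residual component over $Z$, and let $c$ be the codimension of $Z$. The trace of $\omega$ is a holomorphic form on the unirational variety $B$, so
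\begin{equation}\label{equation Trace}
z_1^*\omega+\dots+z_r^*\omega=0.
\end{equation}
Since $\varepsilon\leq1$, the form $z_1^*\omega$ is decomposable at $b$. It is thus a volume form on $T_bB/K$, for some $K\supset K_1$ of dimension $m+c+\varepsilon$.

Let $J\subset\{2,\dots,r\}$ be non-empty. By Lemma \ref{lemma Kernels}(b) applied to $J\cup\{1\}$, the image of $\sum_{j\in J}K_j$ in $T_bB/K$ has dimension at least
$$2m+c(|J|+1)-(m+c+\varepsilon)\geq|J|.$$
By Rado's theorem on independent representatives \cite{R}, there are $v_j\in K_j$, for $2\leq j\leq r$, which are linearly independent modulo $K$. Complete them to $p$ vectors giving a basis of $T_bB/K$. On these vectors the first term of \eqref{equation Trace} is non-zero and all the others vanish, a contradiction.
\end{proof}

\subsection{The primitive part of the diagonal}

The class of the diagonal of $X$ is
$$\Delta=\frac1d\sum_{i=0}^n h_1^ih_2^{n-i}+\Delta_0,\qquad\Delta_0\in H^n_{\prim}(X,\mathbb Q)^{\otimes2}.$$
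Let $\rho\colon X_2\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $D$. The points of $X_2$ are the triples $(u,v,\ell)$ such that the divisor $u+v$ of the line $\ell$ is contained in $X$. In particular, $X_2$ maps to $\GG$. We set
$$\psi(t):=\sigma_{n-1}+\sigma_{n-2}\,t+\dots+t^{n-1}.$$

\begin{proposition}\label{proposition Diagonal}
In $H^{2n}(X_2,\mathbb Q)$ one has
$$d\,\rho^*\Delta_0=-\sigma_n+(d-1)(h_1+h_2-\sigma_1)\,\psi\big((1-d)h_1\big).$$
\end{proposition}
\begin{proof}
The determinant of $\OO(-h_1)\oplus\OO(-h_2)\to\mathcal S$ has zero divisor $D$, so $D=h_1+h_2-\sigma_1$. For $i=1,2$, the bundle $\mathcal S^\vee$ has Chern roots $h_i$ and $\sigma_1-h_i$, and the $\sigma_j$ are their complete symmetric functions. Hence
\begin{equation}\label{equation Roots}
(h_i-\sigma_1)\,\sigma_{j-1}=h_i^j-\sigma_j.
\end{equation}
Using this for $i=2$, a telescoping sum gives
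\begin{equation}\label{equation Telescope}
D\,\psi(h_1)=\sum_{i=0}^nh_1^ih_2^{n-i}-\sigma_n.
\end{equation}
By \cite[Proposition 6.7(a)]{F}, $\rho^*\Delta$ is the push-forward of $c_{n-1}(T_X/T_\ell)$ from $D$. On $D$ there is an exact sequence
$$0\longrightarrow T_X/T_\ell\longrightarrow\mathcal Q(h_1)\longrightarrow\OO(dh_1)\longrightarrow0.$$
So $\rho^*\Delta=D\gamma$, where $\gamma$ is the part of degree $n-1$ of $c(\mathcal Q(h_1))/(1+dh_1)$. As polynomials in the indeterminates $h_1,\sigma_1,\dots,\sigma_n$, we have
$$dh_1\gamma=c_n\big(\mathcal Q(h_1)\big)-c_n\big(\mathcal Q((1-d)h_1)\big)=h_1\psi(h_1)+(d-1)h_1\psi\big((1-d)h_1\big).$$
Cancel $h_1$, multiply by $D$, and apply \eqref{equation Telescope}.
\end{proof}

Now let $W$ be a smooth projective $n$-fold with a morphism to $\GG$. A pair of morphisms $u,v\colon W\to X$ is \emph{secant} if it lifts to a morphism $W\to X_2$ over $\GG$. For such a pair we put
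$$\tau(u,v):=d\int_W(u,v)^*\Delta_0,$$
which is an integer by Proposition \ref{proposition Diagonal}. A non-dominant morphism is given degree zero.

\begin{lemma}\label{lemma Congruence}
If $(z_1,x)$ and $(z_1,z_2)$ are secant pairs and $z_2$ is not dominant, then
$$\tau(z_1,x)-\tau(z_1,z_2)\equiv(d-1)\deg x\pmod{(d-1)^2}.$$
\end{lemma}
\begin{proof}
By Proposition \ref{proposition Diagonal}, the left-hand side equals
$$(d-1)\int_W(h_x-h_{z_2})\,\psi\big((1-d)h_{z_1}\big).$$
Modulo $d-1$, the integral is $\int_W(h_x-h_{z_2})\sigma_{n-1}$. By \eqref{equation Roots}, the latter equals $\int_W(h_x^n-h_{z_2}^n)=d\deg x$.
\end{proof}

We also need to treat tangent lines along a subvariety of middle dimension, which need not be inert. The use of the Jacobian ring below comes from the study of Noether--Lefschetz loci of small codimension by Green, Voisin and Otwinowska (see \cite{O}).

\begin{lemma}\label{lemma Tangent}
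If $(z,x)$ and $(z,z)$ are secant pairs and $\dim z(W)\leq n/2$, then $d-1$ divides $\deg x$.
\end{lemma}
\begin{proof}
As $z$ is not dominant, $\tau(z,z)=0$. By Lemma \ref{lemma Congruence}, it suffices to prove that $(d-1)^2$ divides $\tau(z,x)$. We may assume that $n=2a$ and that $Z:=z(W)$ has dimension $a$, for otherwise $\tau(z,x)=0$.

For general $q\in Z$, consider the $a$-cycle $C_q:=x_*[z^{-1}(q)]$. The primitive part $\lambda$ of its class does not depend on $q$. Since any class in $H^n(X,\mathbb Q)$ restricts on $Z$ to a multiple of the class of a point, we have
$$\tau(z,x)=d\,([Z]\cdot\lambda).$$
So we may assume $\lambda\neq0$. As $(z,z)$ is secant, $C_q$ lies in the tangent hyperplane to $X$ at $q$.

Let $f$ be an equation of $X$ and let $A$ be its Jacobian ring. It is Gorenstein with socle in degree $2\kappa$, where $\kappa:=(a+1)(d-2)$. By Griffiths' theory, $H^{a,a}_{\prim}(X)\cong A_\kappa$, and the infinitesimal variation of Hodge structure is multiplication by $A_d$, up to a non-zero constant (see \cite[Chapter 6]{V2}). Suppose that a cycle with primitive class $\lambda$ lies in a hyperplane $\{l=0\}$. It then lies on all the hypersurfaces $\{f+lg=0\}$ with $\deg g=d-1$. Hence $\lambda lA_{d-1}=0$, and by Gorenstein duality $\lambda l=0$.

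Thus $\lambda$ is annihilated by the space $L$ of linear forms spanned by the tangent hyperplanes along $Z$. The Gauss map of $X$ is finite, so $\dim L\geq a+1$. The annihilator of $L$ in $A_\kappa$ is dual to $(A/LA)_\kappa$. The ring $A/LA$ is a quotient of an Artinian complete intersection of forms of degree $d-1$ in $2a+2-\dim L$ variables, whose socle has degree $(2a+2-\dim L)(d-2)$. It follows that $\dim L=a+1$, and that $\lambda$ spans the annihilator of $L$ in $A_\kappa$.

In particular, the Gauss map sends $Z$ onto $\PP(L)$. Differentiating the identity $df_q(q)=0$ along the cone over $Z$, we see that $q$ is killed by the tangent space to the cone over the Gauss image. For general $q$ this tangent space is $L$. Therefore $Z$ is the linear space $\{L=0\}$. Its primitive class $\lambda_Z$ is annihilated by $L$ too, and
$$d\,\lambda_Z^2=d\,c_a(N_{Z/X})-1=-(1-d)^{a+1}.$$
Hence $\lambda=t\lambda_Z$ for some $t\in\mathbb Q$, and $\tau(z,x)=-t(1-d)^{a+1}$.

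It remains to see that $t\in\mathbb Z$. The pair $(X,Z)$ deforms to the Fermat hypersurface with one of its standard $a$-planes. That hypersurface contains an $a$-plane meeting the given one in a single point, and another one disjoint from it. Their difference yields an integral primitive class $\xi$ on $X$ with $\xi\cdot[Z]=1$. So $t=\xi\cdot[C_q]\in\mathbb Z$.
\end{proof}

\section{Proofs}

Given maps as in \eqref{equation Setting}, we call \emph{residual pair} an ordered pair $(z_1,z_2)$ of points of a general line of $B$ such that $z_1+z_2$ is contained in the residual divisor. The two points may coincide if this divisor is not reduced. The monodromy over $B$ permutes the residual pairs.

\begin{proposition}\label{proposition Orbits}
Let $(z_1,z_2)$ be a residual pair whose orbit has $\nu$ elements, and let $Z$ be the residual locus swept out by $z_1$.
\begin{itemize}
\item[(a)] If $Z$ is inert, or if $z_1=z_2$ and $\dim Z\leq n/2$, then $d-1$ divides $\nu\ind(Y/X)$.
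\item[(b)] If $\mu$ is birational, then $Z$ is not inert.
\end{itemize}
\end{proposition}
\begin{proof}
The orbit defines a finite \'etale cover $B'\to B^\circ$ of degree $\nu$ of a dense open subset of $B$. We may assume that $z_1\colon B'\to Z$ lifts to $\widetilde Z$.

(a) The index of a smooth variety over a field does not change on passing to a dense open subset \cite[Proposition 6.8]{GLL}. So we may assume that $Y$ is smooth and maps to $B^\circ$, and that its image in $X$ avoids the residual loci.

Let $Y'\subset Y$ be an $n$-dimensional subvariety of degree $\delta>0$ over $X$. Each component of $Y'\times_{B^\circ}B'$ has a smooth projective model $W$ carrying secant pairs $(z_1,x)$ and $(z_1,z_2)$, where $x$ is induced by $Y\to X$ and $z_1$ factors through $\widetilde Z$. If $Z$ is inert, then $\tau(z_1,x)=\tau(z_1,z_2)=0$, so $d-1$ divides $\deg x$ by Lemma \ref{lemma Congruence}. In the other case, Lemma \ref{lemma Tangent} gives the same conclusion. Summing over the components, we find that $d-1$ divides $\nu\delta$.

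(b) Here $\dim B=n$ and $\int_B\sigma_n=\deg\mu=1$. Let $W$ be a smooth projective model of $B'$ which maps to $B$ and $\widetilde Z$, and on which $(z_1,z_2)$ is secant. By \eqref{equation Roots},
$$\int_W(h_{z_1}+h_{z_2}-\sigma_1)\sigma_{n-1}=\nu M,\qquad\text{where }M:=\int_B(\sigma_1\sigma_{n-1}-2\sigma_n).$$
If $Z$ is inert, Proposition \ref{proposition Diagonal} gives $\nu\big(1-(d-1)M\big)\equiv0$ modulo $(d-1)^2$. So $(d-1)^2$ divides $\nu$, which is impossible as $\nu\leq e^2\leq n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Index}]
All residual loci are inert. List the $e$ points of the residual divisor with repetitions. The $e(e-1)$ ordered pairs of distinct entries of the list form a monodromy invariant sum of residual pairs. So $e(e-1)$ is a sum of cardinalities of orbits, and Proposition \ref{proposition Orbits}(a) applies to each of them.
\end{proof}

The following is a more precise form of Theorem \ref{theorem Main}(i).

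\begin{theorem}\label{theorem Stabirr}
Assume \eqref{equation Degree}, and suppose that $\irr(X\times T)<\irr(X)$ for some variety $T$. Then $X$ contains a subvariety $Z$ with $n/2<\dim Z<n$ such that
\begin{itemize}
\item[(a)] $\widetilde Z$ has no non-zero holomorphic forms of degree $\dim Z$ or $\dim Z-1$;
\item[(b)] the image of \eqref{equation Gysin} is a non-zero subspace of $N^2(X)$.
\end{itemize}
\end{theorem}
\begin{proof}
Projection from a point of $X$ gives $\irr(X)\leq d-1$. So we are in the situation \eqref{equation Setting}, with $Y=X\times T$, $d-e=\irr(Y)$ and $\ind(Y/X)=1$.

We first show that $m\geq1$. Otherwise $\Gamma\to X$ is generically finite. It is then birational, because $\mathbb C(X)$ is algebraically closed in $\mathbb C(X\times T)$. By Lemma \ref{lemma Residual}, $\mu_*\mu^*X=X$, so $\mu$ is birational. Hence $B$ is birational to a general hyperplane. The map $\Gamma\to B$ now gives $\irr(X)\leq d-e$, a contradiction.

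Next we show that no residual locus is inert. By Lemma \ref{lemma Kernels}(a), the residual divisor has at most $n-1$ distinct points. Consider a residual component of degree $r$ over $B$, and suppose that its image is inert. If $r\geq2$, we apply Proposition \ref{proposition Orbits}(a) to all the orbits of pairs of distinct points of this component. It follows that $d-1$ divides $r(r-1)$, against \eqref{equation Degree}. If $r=1$, its point is the first entry of some residual pair, as $e\geq2$. The orbit of this pair has at most $n-1<d-1$ elements, which again contradicts Proposition \ref{proposition Orbits}(a).

In particular, all residual loci have dimension at least $n/2$. Suppose that equality holds for all of them. As $m\geq 1$, Lemma \ref{lemma Kernels}(a) shows that the residual divisor is $ez$ for a single point $z$. Then $(z,z)$ is a residual pair with $\nu=1$, contradicting Proposition \ref{proposition Orbits}(a).

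So some residual locus $Z$ has dimension greater than $n/2$. It satisfies (a) by Lemma \ref{lemma Forms}. As $Z$ is not inert, the image of \eqref{equation Gysin} is non-zero. If $Z$ has codimension at least two, this image lies in $N^2(X)$. If $Z$ is a divisor, the same holds because $H^{n-2,0}(\widetilde Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Main}\textup{(ii)}]
Let $\PP^1\to X$ be the normalization of a rational curve. The lines tangent to $X$ at its points are parameterized by the rational $n$-fold $\PP(T_X|_{\PP^1})$. They fill $\PP^{n+1}$, because the Gauss map is finite. So the pullback of $X$ to this family of lines has a component dominating $X$. This component dominates the base, as $X$ is not covered by lines. The section of contact points appears in the pullback with multiplicity at least two, so the component has degree at most $d-2$ over the base. Thus $\unirr(X)\leq d-2$.

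Conversely, take maps as in \eqref{equation Setting} with $\dim Y=n$, so that $m=0$. Let $Z$ be the image of a residual component, and let $r$ be the degree of the component over $B$. If $Z$ were a point, $B$ would consist of all the lines through it. The general one is transverse to $X$ there, and has no other residual point by Lemma \ref{lemma Kernels}(a). This contradicts $e\geq2$. Hence $\dim Z>0$, and Lemma \ref{lemma Forms} together with (B) gives $\dim Z\leq n/2$.

If $r=1$, then $Z$ is dominated by $B$, so it is unirational. If $r\geq2$, Lemma \ref{lemma Kernels}(a) forces $r=2$ and $\dim Z=n/2$. A line is determined by two of its points, so $B$ is birational to the Hilbert square $\widetilde Z^{[2]}$. When $Z$ is a curve, it is rational by Lemma \ref{lemma Forms}. Otherwise, let $E$ be the exceptional divisor of the blow-up of $\widetilde Z\times\widetilde Z$ along the diagonal. The canonical class of $\widetilde Z^{[2]}$ pulls back to
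$$p_1^*K_{\widetilde Z}+p_2^*K_{\widetilde Z}+(\dim Z-2)E.$$
Since $B$ is unirational, $K_{\widetilde Z}$ is not pseudoeffective, and $Z$ is uniruled by \cite{BDPP}. In every case $X$ contains a rational curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Main}\textup{(iii)}]
In both cases (A) holds, so by (i) it suffices to prove that $\irr(X)=d-1$. If not, we are in the situation \eqref{equation Setting} with $Y=X$. Then $\mu$ is birational by Lemma \ref{lemma Residual}, and no residual locus is inert by Proposition \ref{proposition Orbits}(b). This is absurd if $N^1(X)=0$.

For $n=3$ we use \cite[Theorem 1.4]{BCD} and the examples accompanying it. They show that a smooth threefold with $d\geq7$ and $\irr(X)<d-1$ has a map of degree $d-2$ onto $\PP^3$, defined by the lines meeting a certain line $L\subset X$ and a certain surface in $X$. For this map $L$ is a residual locus. It is inert since $\dim L<3/2$, a contradiction.
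\end{proof}

\begin{example}\label{example Line}
Let $n\geq3$, and let $X$ be very general among the hypersurfaces containing a fixed line $L$. Its strict transform is a very general member of a very ample linear system on the blow-up of $\PP^{n+1}$ along $L$. As $H^n(L)=0$, the space $H^n_{\prim}(X,\mathbb Q)$ embeds in the vanishing cohomology of the strict transform. The latter has irreducible monodromy (see \cite[Chapter 3]{V2}) and a non-zero $(n,0)$-part. For a very general member, its largest Hodge substructure without $(n,0)$-part is monodromy invariant, hence zero. So $N^1(X)=0$, and under \eqref{equation Degree} we obtain
$$\unirr(X)\leq d-2<d-1=\stabirr(X).$$
The cover given by the tangent lines along $L$ has degree $d-1$ over $X$, since the polar of a general point meets $L$ in $d-1$ points. This accounts for the modulus in Theorem \ref{theorem Index}.
\end{example}

\begin{example}\label{example Two Spaces}
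Let $n=2a$, let $\Lambda,\Lambda'\subset\PP^{n+1}$ be disjoint coordinate $a$-planes, and let $U$ be the space of forms of degree $d$ vanishing on both. We check that a very general member $X$ satisfies (B), by the method of Ein and Voisin \cite{E,V1}.

The stabilizer of $\Lambda$ and $\Lambda'$ is transitive on their complement $\Omega$. Let $\mathcal M$ be the kernel of $U\otimes\OO\to\OO(d)$. Any two monomials of $U$ are linked within $U$ by changing one variable at a time. So $\mathcal M(1)$ is generated by global sections on the torus, and hence on $\Omega$.

A subvariety $Z\subset X$ of codimension $c<a$ meets $\Omega$, and it moves with $X$ in a family invariant under the stabilizer. By transitivity, $\mathcal M$ generically surjects onto the normal sheaf of this family in the universal hypersurface. Taking determinants, we see that $K_{\widetilde Z}-K_X+ch$ is effective on $\widetilde Z$. Since $d-n-2\geq c$, the geometric genus of $Z$ is positive.

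The lines joining $\Lambda$ and $\Lambda'$ give a map $X\dashrightarrow\Lambda\times\Lambda'$ of degree $d-2$. Thus, under \eqref{equation Degree}, we have $\stabirr(X)=\irr(X)<d-1$.
\end{example}

\begin{remark}
The equality $\stabirr(S)=\irr(S)$ also holds for smooth quartic surfaces, the case left open in \cite{B}. Since $2\leq\stabirr(S)\leq\irr(S)\leq3$, it is enough to consider a map $S\times\PP^m\dashrightarrow\PP^{m+2}$ of degree two. As $S$ is not uniruled, the covering involution descends to a birational self-map $\iota$ of $S$ with $\iota^2=\mathrm{id}$. The surface $S/\iota$ is unirational, hence rational, and so $\irr(S)=2$.
\end{remark}

\end{document}
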